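\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Prym varieties and orbits in the Sato Grassmannian]
{Prym varieties and orbits in the Sato Grassmannian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of G\'omez
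Gonz\'alez, Mu\~noz Porras and Plaza Mart\'{\i}n that characterizes the
Prym varieties of curves with an automorphism of prime order inside the
Sato Grassmannian. The orbit is computed by a logarithm, and the
finiteness needed to build the curve comes from multiplying by one
eigenvector. Two necessary corrections to the statement are also made.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the characterization
of Prym varieties due to G\'omez Gonz\'alez, Mu\~noz Porras and Plaza
Mart\'{\i}n (\cite{GMP}, Theorems~4.11, 4.12, 4.14 and Corollary~4.13).
Those authors attach a quotient orbit $\Pi(U_\sigma)/\bar\Pi^+$ to each
point $U$ of the Grassmannian of a cyclic formal covering. Their result
says that this quotient is algebraizable exactly when $U$ comes from a
curve with an automorphism, that its tangent space is then that of the
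Prym variety, and that the isotropy of $U$ decides whether the
corresponding sheaf lies on the Prym variety. The equations of moduli
spaces in \S5 of \cite{GMP} are a separate result and are not treated here.

The model for such statements is Mulase's characterization of Jacobians
(\cite{Mul}), where the curve is recovered from the algebra that
stabilizes $U$. Pryms were studied from this point of view by Shiota
(\cite{Sh}), by Li and Mulase (\cite{LM}), who use an equivalence of
categories for coverings, and by Plaza Mart\'{\i}n (\cite{Pl}), whose
treatment of formal orbits is followed in \cite{GMP}. A later variant, for
Jacobians with automorphisms, is in \S5 of \cite{GMPRR}.

In \S2 we fix the notation. The exponential coordinates used there are
those of \cite{AMP,GMP}.

The main simplification is in \S3. In \cite{GMP} the quotient orbit is
built as a limit of schematic images, and its ring is found by applying
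Nakayama's lemma along an inverse system. The size of the stabilizing
algebra is then obtained from a snake lemma sequence and from an
assertion of finite codimension that is not proved there. Here a logarithm
shows that the quotient orbit is always a formal vector space
(Proposition~\ref{prop:orbit}), and the size of the algebra follows from
multiplication by one eigenvector (Lemma~\ref{lem:eigen}).

In \S4 we prove the characterization (Theorems~\ref{thm:geometric}
and~\ref{thm:prym}). The inverse Krichever construction is well known
(\cite{SW,LM}; see \cite{BL} for a recent version over any base ring).
To avoid quoting it, we derive the case we need from the normal bases of
Dedekind and Weber (\cite{DW}). The isotropy criterion uses
residue duality, as does Proposition~4.4 of \cite{GMP}. It needs neither
the representability of a Prym functor nor the injectivity of the
Krichever map. Apart from basic sheaf theory, we quote only the
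Riemann--Roch and duality theorems for curves.

Two statements of \cite{GMP} are false if read literally. In Theorem~4.12
one must allow singular curves and torsion-free sheaves, as is usual in
this theory (\cite{SW}, \S6). In Theorem~4.14 the sheaf must have the
degree of the Prym variety, as it does in Proposition~4.4 of that paper.
Remark~\ref{rem:examples} gives counterexamples to the literal readings.
We prove the corrected statements for all points $U$, in the ramified and
the non-ramified case, and we determine exactly when the curve can be
taken smooth and irreducible.

The base field is $\C$. Points are $\C$-points and tensor products are
over $\C$. Numbered references to \cite{GMP} follow its arXiv version.

\section{Formal coverings and their groups}

This section recalls the setting of \cite{GMP}. Let $p$ be a prime and
$\xi$ a primitive $p$-th root of unity, and put $K=\C((z))$,
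$K^+=\C[[z]]$. The $K$-algebra $V$ and its automorphism $\sigma$ are of one
of two types:
\begin{enumerate}
\item[(a)] \textsl{Ramified case:} $V=\C((z_1))$, $V^+=\C[[z_1]]$,
$z=z_1^p$ and $\sigma(z_1)=\xi z_1$.
\item[(b)] \textsl{Non-ramified case:} $V=K^p$, $V^+=(K^+)^p$, and
$\sigma$ permutes the primitive idempotents cyclically,
$\sigma(e_i)=e_{i+1}$.
\end{enumerate}
Let $V^-$ be the space of Laurent polynomials in $V$ having only negative
powers. The decomposition $V=V^-\oplus V^+$ is $\sigma$-stable. We write
$v=v_-+v_+$ and call $v_-$ the polar part of $v$. The \emph{constants} of
$V$ are $\C$ in case (a) and $\C^p$ in case (b).

The unit $\theta=z_1$ (resp. $\theta=\sum_i\xi^{-i}e_i$) satisfies
$\sigma(\theta)=\xi\theta$. Hence the eigenspaces of $\sigma$ are the
$K$-lines
$$V_k=K\theta^k\qquad(k\in\Z/p),$$
and every non-zero element of $V_k$ is a unit of $V$. A $\sigma$-stable
$\C$-subspace $M$ is the direct sum of the spaces $M_k=M\cap V_k$. The
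trace and the norm are $\Tr v=\sum_i\sigma^i(v)$ and
$\Nm v=\prod_i\sigma^i(v)$. We put
$$W=\Ker\Tr=\bigoplus_{k\neq0}V_k,\qquad W^\pm=W\cap V^\pm .$$

\subsection{The formal group $\Pi$}

Let $R$ be a $\C$-algebra with nilradical $N$. Allowing the series to have
coefficients in $R$ gives rings $V_R^+\subset V_R$, and
$M\otimes R\subset V_R$ for each subspace $M\subset V$. The elements of
$V\otimes N$ are nilpotent, so $\exp$ and $\log$ are given on them by
finite sums. The formal group $\Gamma_V$ has points
$$\Gamma_V(R)=(1+V^-\otimes N)\times(V_R^+)^*\subset V_R^* .$$
Thus each $g\in\Gamma_V(R)$ factors uniquely as $g=e^vh$, with
$v\in V^-\otimes N$ and $h\in(V_R^+)^*$.

\begin{defn}
The subgroups $\bar\Pi^+\subset\Pi$ of $\Gamma_V$ are given by
$$\Pi(R)=\{g\in\Gamma_V(R):\Nm g\in R\},\qquad
\bar\Pi^+(R)=\Pi(R)\cap(V_R^+)^* .$$
\end{defn}

We have $\Nm(e^vh)=e^{\Tr v}\Nm h$. By uniqueness of the factorization,
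$e^vh$ lies in $\Pi(R)$ if and only if $\Tr v=0$ and $h\in\bar\Pi^+(R)$.
So $\lambda(e^vh)=v$ defines an isomorphism of groups
\begin{equation}\label{eq:log}
\lambda\colon\Pi(R)/\bar\Pi^+(R)\overset{\sim}\longrightarrow
W^-\otimes N=(W/W^+)\otimes N .
\end{equation}

\section{Orbits in the infinite Grassmannian}

Let $E$ be a finite dimensional $K$-vector space and $\Lambda\subset E$ a
$K^+$-lattice. A $\C$-subspace $M\subset E$ is \emph{discrete} if
$\dim M\cap\Lambda<\infty$, and \emph{cocompact} if
$\dim E/(M+\Lambda)<\infty$. Neither condition depends on $\Lambda$, so
both are preserved by $K$-linear isomorphisms. A cocompact subspace spans
$E$ over $K$, since a non-zero $K$-vector space has infinite dimension
modulo a lattice. The points of the Sato Grassmannian $\Gr(V)$ are the
discrete cocompact subspaces of $V$. We fix one such point $U$.

\subsection{The stabilizing algebra}

As in \cite{GMP}, consider the $\sigma$-stable $\C$-algebra
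$$B=\{v\in V: v\cdot\sigma^i(U)\subseteq\sigma^i(U)\text{ for all }i\}.$$
Put $T_k=V_k/(B_k+V_k^+)$. Then
\begin{equation}\label{eq:split}
V/(B+V^+)=T_0\oplus T,\qquad
T:=\bigoplus_{k\ne0}T_k=W/\big((B\cap W)+W^+\big).
\end{equation}

\begin{lem}\label{lem:constants}
The elements of $B\cap V^+$ are constants. In particular $B$ is discrete.
\end{lem}

\begin{proof}
For large $n$ the finite dimensional space $U\cap z^{-n}V^+$ spans $V$
over $K$. An element $b\in B\cap V^+$ preserves this space. By the
Cayley--Hamilton theorem $b$ is algebraic over $\C$, and so it is constant.
\end{proof}

\begin{lem}\label{lem:eigen}
The space $T$ is finite dimensional if and only if $B\in\Gr(V)$.
\end{lem}

\begin{proof}
If $B\in\Gr(V)$, then $\dim T<\infty$ by \eqref{eq:split}. Conversely, if
$\dim T<\infty$, then $B_1$ is cocompact in $V_1$, so it contains some
$b\neq0$. For $1\le k\le p$, multiplication by $b^{k-1}$ is a $K$-linear
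isomorphism $V_1\to V_k$ that carries $B_1$ into $B_k$. Hence every $B_k$
is cocompact in $V_k$, including $B_0$. So $B$ is cocompact, and it is
discrete by Lemma~\ref{lem:constants}.
\end{proof}

\subsection{The quotient orbit}

Let $U_\sigma=(U,\sigma(U),\dots,\sigma^{p-1}(U))\in\Gr(V)^p$. As an
$R$-valued point it consists of the submodules
$\sigma^i(U)\otimes R\subset V_R$, and $\Pi(R)$ acts on such points by
multiplication. The quotient orbit $\Pi(U_\sigma)/\bar\Pi^+$ is the sheaf
associated with the functor
$$R\rightsquigarrow\big(\Pi(R)\cdot U_\sigma\big)/\bar\Pi^+(R).$$
The next result shows that this functor is already a formal scheme, so
that sheafification changes nothing.

\begin{prop}\label{prop:orbit}
The map $\lambda$ induces a bijection, functorial in $R$,
$$\big(\Pi(R)\cdot U_\sigma\big)/\bar\Pi^+(R)\simeq T\otimes N .$$
\end{prop}

\begin{proof}
Let $H\subset\Pi(R)$ be the stabilizer of $U_\sigma$. By \eqref{eq:log}
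and \eqref{eq:split}, we have to show that $\lambda(H)$ is the set of polar
parts of elements of $(B\cap W)\otimes N$. If $b\in(B\cap W)\otimes N$,
then $e^{\pm b}\in B\otimes R$ and $\Nm e^b=1$. So $e^b\in H$, and
$\lambda(e^b)=b_-$.

Conversely, let $g\in H$. A $\C$-linear form $\ell\colon R\to\C$, applied
to coefficients, gives a $V$-linear map $V_R\to V$ that sends
$\sigma^i(U)\otimes R$ into $\sigma^i(U)$. Therefore $\ell(g)\in B$.

The polar part of $g$ has nilpotent coefficients. Write it as
$\sum_jv_j\otimes n_j$ with linearly independent $n_j\in N$, and choose
forms $\ell_j$ with $\ell_j(n_k)=\delta_{jk}$. Then $b_j=\ell_j(g)\in B$
has polar part $v_j$, so
$$c=g-\sum_jb_j\otimes n_j$$
lies in $V_R^+$, and $\ell(c)\in B\cap V^+$ for every $\ell$. By
Lemma~\ref{lem:constants}, $B\cap V^+$ is spanned by orthogonal
idempotents, and $c\in(B\cap V^+)\otimes R$. Moreover $c$ is a unit of
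$V_R$, since $g-c$ is nilpotent. An element of $R$ that is invertible in
$R((z))$ is invertible in $R$, so $c^{-1}\in(B\cap V^+)\otimes R$ as well.

Hence $c^{-1}g\in1+B\otimes N$, and $g=ce^b$ with $b\in B\otimes N$. It
follows that $\lambda(g)=b_-$, and in particular $\Tr b_-=0$. Thus
$\lambda(g)$ is also the polar part of
$b-\frac1p\Tr b\in(B\cap W)\otimes N$.
\end{proof}

A formal scheme is called \emph{algebraizable} if it is the completion of
a noetherian scheme along a closed subscheme.

\begin{thm}\label{thm:finite}
The quotient $\Pi(U_\sigma)/\bar\Pi^+$ is a formal scheme with tangent
space $T$. The following conditions are equivalent:
\begin{enumerate}
\item $\Pi(U_\sigma)/\bar\Pi^+$ is algebraizable;
\item its tangent space is finite dimensional;
\item $B\in\Gr(V)$.
\end{enumerate}
When they hold, its ring is $\C[[u_1,\dots,u_n]]$ with $n=\dim T$.
\end{thm}

\begin{proof}
Taking $R=\C[\epsilon]/(\epsilon^2)$ in Proposition~\ref{prop:orbit} gives
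the tangent space. A basis of $T$ identifies $T\otimes N$ with the set of
finitely supported families of nilpotents of $R$. If $\dim T=n$, this
functor is $\Spf\C[[u_1,\dots,u_n]]$, the completion of affine space at the
origin. Otherwise $T$ has countable dimension and the functor is
$\Spf\varprojlim_n\C[[u_1,\dots,u_n]]$. The latter ring is not noetherian,
since the ideals $(u_1,\dots,u_n)$ increase strictly, so its formal
spectrum is not algebraizable. This proves (1)$\iff$(2), and
(2)$\iff$(3) is Lemma~\ref{lem:eigen}.
\end{proof}

\section{Prym varieties}

\subsection{Geometric data}

We first pass between subspaces of $V$ and sheaves on curves.

\begin{defn}
A geometric datum $(Y,\sigma_Y,\bar y,t_{\bar y},L,\phi)$ consists of:
\begin{enumerate}
\item a reduced projective curve $Y$ with an automorphism $\sigma_Y$ of
order $p$;
\item an orbit $\bar y$ of $\sigma_Y$, made of smooth points, that meets
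every irreducible component of $Y$;
\item an equivariant isomorphism
$t_{\bar y}\colon\widehat\cO_{Y,\bar y}\simeq V^+$;
\item a torsion-free coherent sheaf $L$ of rank one, with a trivialization
$\phi\colon\widehat L_{\bar y}\simeq\widehat\cO_{Y,\bar y}$.
\end{enumerate}
Its Krichever point is
$(t_{\bar y}\circ\phi)\big(H^0(Y-\bar y,L)\big)\subset V$.
\end{defn}

The curve $Y-\bar y$ is affine. Expansion along $\bar y$ is injective on
sections, because $L$ is torsion-free and $\bar y$ meets every component.
We therefore regard sections as elements of $V$. If $j$ is the inclusion
of $Y-\bar y$, the sequence $0\to L\to j_*j^*L\to V/V^+\to0$ gives
\begin{equation}\label{eq:cech}
0\to H^0(Y,L)\to H^0(Y-\bar y,L)\to V/V^+\to H^1(Y,L)\to0 .
\end{equation}
So the Krichever point lies in $\Gr(V)$.

For the converse we use normal bases. Let $f\in K$ have a pole and put
$s=1/f$. Then $V^+$ is a free $\C[[s]]$-module of finite rank.

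\begin{lem}\label{lem:basis}
If $M\in\Gr(V)$ and $fM\subseteq M$, there are a $\C[f]$-basis $\{m_i\}$
of $M$ and integers $a_i$ such that $\{s^{a_i}m_i\}$ is a
$\C[[s]]$-basis of $V^+$.
\end{lem}

\begin{proof}
Let $F_a$ be the image of $s^aM\cap V^+$ in the finite dimensional space
$F=V^+/sV^+$. Since $fM\subseteq M$, we have $F_a\subseteq F_{a+1}$. Since
$M$ is discrete, $M\cap s^{-a}V^+=0$ and $F_a=0$ for $a\ll0$. The spaces
$F/F_a$ with $a>0$ are the graded pieces of $V/(M+V^+)$ for the filtration
by the images of the $s^{-a}V^+$. Hence $F_a=F$ for $a\gg0$.

Choose a basis of $F$ adapted to this flag. If its $i$-th vector first
appears in $F_{a_i}$, lift it to $s^{a_i}m_i$ with $m_i\in M$. The lifts
form a $\C[[s]]$-basis of $V^+$, so the $m_i$ are independent over
$\C[f]$. An element of $M\cap s^{-a}V^+$ can be moved into
$M\cap s^{-a+1}V^+$ by subtracting a $\C$-linear combination of the
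$f^{a-a_i}m_i$ with $a_i\le a$. After finitely many steps it becomes zero.
So the $m_i$ generate $M$.
\end{proof}

\begin{prop}\label{prop:curve}
If $B\in\Gr(V)$, then $U$ is the Krichever point of a geometric datum with
$H^0(Y-\bar y,\cO_Y)=B$.
\end{prop}

\begin{proof}
As $B_0$ is cocompact in $K$, it contains an element $f$ with a pole. Let
$\PP^1$ be the line with affine coordinate $f$. For $M=B$ or $M=U$, and a
non-empty open set $\Omega\subseteq\PP^1$, define a subspace of $V$ by
$$\widetilde M(\Omega)=
\begin{cases}
\cO(\Omega)\cdot M&\text{if }\infty\notin\Omega,\\
\big(\cO(\Omega-\infty)\cdot M\big)\cap V^+&\text{if }\infty\in\Omega.
\end{cases}$$
By Lemma~\ref{lem:basis},
$\widetilde M=\bigoplus_i\cO(-a_i\infty)\,m_i$. This is a vector bundle
whose sections on $\PP^1-\infty$ are $M$ and whose completion at $\infty$
is $V^+$. By the defining formula, $\widetilde B$ is a sheaf of reduced
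$\cO$-algebras on which $\sigma$ acts, and $\widetilde U$ is a
$\widetilde B$-module.

Let $Y=\Spec\widetilde B$ and let $\bar y$ be the set of its points over
$\infty$. Then $Y$ is reduced, and it is finite and flat over $\PP^1$. So
it is a projective curve all of whose components meet $\bar y$. The
equality $\widehat\cO_{Y,\bar y}=V^+$ gives $t_{\bar y}$. It also shows
that $\bar y$ is a single orbit of smooth points and that the automorphism
$\sigma_Y$ induced by $\sigma$ has order $p$. The sheaf $L$ on $Y$ defined
by $\widetilde U$ is torsion-free, because $\widetilde U$ is locally free
on $\PP^1$. Finally, $\widehat L_{\bar y}=V^+$ gives $\phi$ and shows that
$L$ has rank one.
\end{proof}

\subsection{Characterization by orbits}

Given a geometric datum, let $\pi\colon Y\to X=Y/\langle\sigma_Y\rangle$
be the quotient and put $x=\pi(\bar y)$. Since $\sigma_Y$ permutes the
components of $Y$ transitively, $X$ is an integral projective curve.
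Taking invariants gives $\widehat\cO_{X,x}=K^+$, so $x$ is a smooth point.
We write
$$A=H^0(X-x,\cO_X)=H^0(Y-\bar y,\cO_Y)^\sigma\subset K .$$

When $Y$ is smooth and irreducible, let $g$ and $\bar g$ be the genera of
$Y$ and $X$, and put $d=(g-1)-(p-2)(\bar g-1)$. The Prym variety of
\cite{GMP} is
$$P_d(Y,\sigma_Y)=\{L\in\operatorname{Pic}^d(Y):
\det\pi_*L\simeq\omega_X\}.$$
It is a translate of the kernel of
$\Nm\colon\operatorname{Pic}^0(Y)\to\operatorname{Pic}^0(X)$.

\begin{thm}\label{thm:geometric}
Let $U$ be a point of $\Gr(V)$. Then $\Pi(U_\sigma)/\bar\Pi^+$ is
algebraizable if and only if $U$ is the Krichever point of a geometric
datum. The datum can be chosen with $H^0(Y-\bar y,\cO_Y)=B$, and this
equality is automatic when $L$ is a line bundle. The curve can be chosen
smooth and irreducible if and only if, in addition, $B$ is an integrally
closed domain.
\end{thm}

\begin{proof}
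If the quotient is algebraizable, Theorem~\ref{thm:finite} and
Proposition~\ref{prop:curve} give the datum. Conversely, given a datum, the
algebra $B'=H^0(Y-\bar y,\cO_Y)$ is $\sigma$-stable and preserves $U$, so
$B'\subseteq B$. It is cocompact by \eqref{eq:cech} applied to $\cO_Y$.
Hence $\dim T<\infty$, and Theorem~\ref{thm:finite} applies.

If $L$ is a line bundle, then $U$ is an invertible $B'$-module. So any
$v\in V$ with $vU\subseteq U$ acts on $U$ as some $b\in B'$, and $v=b$
because $U$ spans $V$ over $K$. Thus
\begin{equation}\label{eq:end}
\{v\in V:vU\subseteq U\}=B'=B .
\end{equation}
The last assertion follows, since a torsion-free sheaf on a smooth curve
is locally free, and a curve with $Y-\bar y=\Spec B$ is smooth and
irreducible exactly when $B$ is an integrally closed domain.
\end{proof}

\begin{cor}
For a datum with $H^0(Y-\bar y,\cO_Y)=B$, the tangent space of
$\Pi(U_\sigma)/\bar\Pi^+$ is
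$$\Ker\big(\Tr\colon H^1(Y,\cO_Y)\to H^1(X,\cO_X)\big).$$
If $Y$ is smooth and irreducible, this is the tangent space of
$P_d(Y,\sigma_Y)$.
\end{cor}

\begin{proof}
By \eqref{eq:cech}, its analogue on $X$, and \eqref{eq:split}, we have
$H^1(Y,\cO_Y)=T_0\oplus T$ and $H^1(X,\cO_X)=T_0$. The trace is $p$ times
the first projection, so its kernel is $T$. It is also the differential of
the norm, since $\Nm(1+\epsilon v)=1+\epsilon\Tr v$.
\end{proof}

\subsection{Characterization by isotropy}

We identify $\wedge^p_KV$ with $K\,dz$ by sending
$1\wedge z_1\wedge\dots\wedge z_1^{p-1}$ (resp.
$e_1\wedge\dots\wedge e_p$) to $dz$, so that $\wedge^p_{K^+}V^+=K^+dz$. For
a subspace $U\subset V$, let $\wedge^pU\subset K\,dz$ be the $\C$-span of
the products $u_1\wedge\dots\wedge u_p$ with $u_i\in U$. The subspace $U$
is \emph{isotropic} if $\Res_{z=0}$ vanishes on $\wedge^pU$.

\begin{rem}
In case (b), \S4 of \cite{GMP} likewise sends a generator of $\wedge^pV^+$
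to $dz$, while \S3 of that paper uses $ze_1\wedge\dots\wedge ze_p$. Isotropy of $U$
for the latter convention is isotropy of $z^{-1}U$ for ours.
\end{rem}

Let $U$ be the Krichever point of a geometric datum. Write $\det\pi_*L$
for $\wedge^p\pi_*L$ modulo torsion, and $\omega_X$ for the dualizing
sheaf. Both are torsion-free of rank one and invertible near $x$. The maps
$\phi$ and $t_{\bar y}$ identify both completions at $x$ with $K^+dz$.
Since $X-x$ is affine,
\begin{equation}\label{eq:det}
H^0(X-x,\det\pi_*L)=\wedge^pU\qquad\text{in }K\,dz .
\end{equation}

\begin{defn}
A morphism $\det\pi_*L\to\omega_X$ is compatible if its completion at $x$
is the identity of $K^+dz$. We say that $\phi$ and $t_{\bar y}$ are
compatible if there is a compatible isomorphism.
\end{defn}

The second notion is that of \cite{GMP}, Definition~4.1, since the constant
allowed there can be absorbed into the isomorphism.

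We use the duality theorem in the following form (\cite{Se}, Chapter~II,
no.~8 and Chapter~IV, nos.~9--10). For an integral projective curve $X$, a
smooth point $x$ and an integer $n$, the rule
$(a,\eta)\mapsto\Res_x(a\eta)$ gives a well-defined perfect pairing between
$H^1(X,\cO_X(-nx))=K/(A+z^nK^+)$ and $H^0(X,\omega_X(nx))$.

The residue pairing on $K\times K\,dz$ is non-degenerate. So this theorem
says that the elements of $z^{-n}K^+dz$ orthogonal to $A$ are exactly the
sections of $\omega_X(nx)$. Taking the union over $n$, we obtain
\begin{equation}\label{eq:dual}
\{\eta\in K\,dz:\Res_{z=0}(A\eta)=0\}=H^0(X-x,\omega_X).
\end{equation}

\begin{thm}\label{thm:prym}
Let $U$ be a point of $\Gr(V)$ with $\Pi(U_\sigma)/\bar\Pi^+$
algebraizable, and take any geometric datum with Krichever point $U$.
\begin{enumerate}
\item $U$ is isotropic if and only if there is a compatible morphism
$\det\pi_*L\to\omega_X$. Such a morphism is an isomorphism if and only if
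$\chi(\det\pi_*L)=\chi(\omega_X)$.
\item Suppose that $Y$ is smooth and irreducible. Then $U$ is isotropic
and $\deg L=d$ if and only if $L\in P_d(Y,\sigma_Y)$ and $\phi$ and
$t_{\bar y}$ are compatible.
\end{enumerate}
\end{thm}

\begin{proof}
The space $\wedge^pU$ is an $A$-module. By \eqref{eq:det} and
\eqref{eq:dual}, $U$ is therefore isotropic if and only if
$$H^0(X-x,\det\pi_*L)\subseteq H^0(X-x,\omega_X)\qquad\text{in }K\,dz .$$
A compatible morphism gives this inclusion. Conversely, the inclusion is a
morphism of sheaves on $X-x$ whose expansion at $x$ is the identity of
$K\,dz$. So it extends over $x$ to a compatible morphism. A compatible
morphism is injective with cokernel of finite length, and that length is
$\chi(\omega_X)-\chi(\det\pi_*L)$. This proves (1).

In the smooth case, $\chi(\pi_*L)=\chi(L)$ and the Riemann--Roch theorem
give $\deg\det\pi_*L=\deg L+1-g+p(\bar g-1)$. Hence
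$$\chi(\omega_X)-\chi(\det\pi_*L)=2\bar g-2-\deg\det\pi_*L=d-\deg L,$$
and (2) follows from (1).
\end{proof}

\begin{rem}\label{rem:examples}
The two corrections mentioned in the introduction cannot be avoided. Take
the ramified case and put $w=z_1^{-1}$.

First, let $U=\C+(w-1)^2\C[w]$. Then $B\supseteq(w^p-1)^2\C[w]$, so the
quotient orbit is algebraizable. But $U$ is a ring, so
$\{v:vU\subseteq U\}=U$, and this is not $\sigma$-stable. By
\eqref{eq:end}, no datum with $L$ a line bundle gives $U$, even on a
singular curve.

Second, let $U=w^n\C[w]$ with $n\geq2$. It comes from a line bundle of
degree $-n$ on $Y=\PP^1$. Since
$\wedge^pU=z^{-(n+p-1)}\C[z^{-1}]\,dz$, it is isotropic. But $d=p-3\ne-n$,
so $L\notin P_d(Y,\sigma_Y)$.
\end{rem}

\end{document}
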